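\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\GG}{\mathbb G}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}\newcommand{\cT}{\mathcal T}
\newcommand{\ri}{{\rm i}}\newcommand{\re}{{\rm e}}\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}\newcommand{\app}{{\rm app}}

\begin{document}
\title{\bf Coupled Mode Equations and Gap Solitons at Arbitrary Band Edges of the 2D Gross--Pitaevskii Equation}
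\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coupled Mode Equations (CMEs) for gap solitons have been justified at band edges of finite effective mass, for symmetric potentials and for envelopes assumed to be non-degenerate. We treat every gap edge of the 2D Gross--Pitaevskii equation with a real bounded periodic potential, with none of these hypotheses. At distance $\delta$ from the edge the ground states have power asymptotic to $c\delta^{1-\kappa}$. The rational number $\kappa$ is determined by the largest ellipse inside a sublevel set of the band function. It equals $1$ at non-degenerate edges and is at most $3/4$ at all others. The ground states are approximated by ground states of a finite system of CMEs with rational symbols. For a class of edges containing all non-degenerate ones we also prove persistence of non-degenerate CME solitons without evenness or reversibility. In the classical scaling $\delta=\eps^2$ the error is $O(\eps)$ in $H^2$ and $O(\eps^2)$ in $L^\infty$. A smooth potential with $\kappa=3/4$ is constructed.
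\end{abstract}

\section{Introduction}

Standing waves in Kerr photonic crystals and in condensates on optical lattices are modelled by
\begin{equation}\label{GP}
(L-\omega)\phi+\sigma|\phi|^2\phi=0,\qquad L=-\Delta+V(x),\quad x\in\R^2,\quad \sigma=\pm1 .
\end{equation}
In this paper $V\in L^\infty(\R^2)$ is real and periodic with respect to a lattice $\Gamma$. A \emph{gap soliton} (GS) is a nonzero solution $\phi\in H^1(\R^2,\C)$ with $\omega$ in a spectral gap of $L$. Such solutions lie in $H^2$ and decay exponentially \cite{Pa}. We describe them as $\omega$ approaches an edge $\omega_*$ of the gap.

For $|\omega-\omega_*|=\eps^2$ one expects a sum of Bloch waves with slowly varying envelopes that solve CMEs. This was justified for separable potentials in \cite{DPS} and for non-separable ones by Dohnal and Uecker \cite{DU}, whose result is our starting point. They assume that the band extrema are analytic with definite Hessians, that $V$ is sufficiently smooth and even in both variables, and that the CMEs have a reversible non-degenerate solution. They obtain a GS with error $O(\eps^{2/3})$ in $H^s$. Ilan and Weinstein \cite{IW} expanded symmetric solitons at the bottom of the spectrum and found a positive limiting power. The $\mathcal{PT}$-symmetric 1D problem is treated in \cite{DP}. For Maxwell's equations, Dohnal and Romani \cite{DR} reached the error $O(\eps)$ in $H^2$ for $\mathcal{PT}$-symmetric non-degenerate envelopes. All these results need symmetry and a finite effective mass. Variational methods \cite{AL,HKS,Pa,SW} give existence in every gap and upper bounds for norms, but no profile.

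At a general edge the Bloch eigenvalue may be multiple and the band function may be flat along curves to high order. Then even the length scales of a GS are not known in advance. We determine them, derive the CMEs and justify them. The closest precedent known to us is due to Lenzmann and Weth \cite{LW}. For the constant coefficient symbol $(|\xi|^2-1)^2+\delta$ they showed that Knapp's examples from Fourier restriction theory give the order of the ground state energy. Degenerate 2D edges were also studied in \cite{KW}, for the linear problem of Lifshitz tails.

In \S\ref{S:band} we describe the band structure near an arbitrary edge, and in \S\ref{S:CME} we derive the CMEs. They are justified in \S\ref{S:just}. A degenerate edge is constructed in \S\ref{S:ex}.

\medskip\noindent{\bf Function spaces and notation.}
We write $\|\cdot\|_q$ for the $L^q$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\hat f,\check f$ for the unitary Fourier transform and its inverse. The dual lattice is $\Gamma^*$. The cell $\PP=\R^2/\Gamma$ carries the normalized measure, and $L(k)=(-\ri\nabla+k)^2+V$ acts in $L^2(\PP)$. We put
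\[
b(k)=\operatorname{dist}(\omega_*,\operatorname{spec}L(k)),\qquad a(E)=\sup\{|B|:\ B\subset E\text{ is an ellipse}\}.
\]
By John's theorem, convex subsets of $E$ have area at most $4a(E)$. The edge is \emph{non-degenerate} if $b(k)\ge c\operatorname{dist}(k,\{b=0\})^2$, and \emph{degenerate} otherwise.

As usual we take $\sigma=-1$ if the gap lies below $\omega_*$ and $\sigma=1$ if it lies above. With $\omega=\omega_*+\sigma\delta$ and $\delta=\eps^2$, equation \eqref{GP} reads
\begin{equation}\label{eq}
(H+\delta)\phi=|\phi|^2\phi,\qquad H=-\sigma(L-\omega_*).
\end{equation}
The action of a solution is $\frac14\|\phi\|_4^4$. A \emph{ground state} is a GS that minimizes it. The number $\delta>0$ is always small, and constants $c,C>0$ do not depend on it.

\medskip\noindent{\bf Main results.}
The first two theorems hold at every gap edge of every $V$ as above.

\begin{theorem}\label{T1}
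{\rm(a)} There is a rational $\kappa$ with $a(\{b\le t\})=ct^\kappa(1+o(1))$ as $t\to0$. At a non-degenerate edge $\kappa=1$. At a degenerate edge $0<\kappa\le3/4$.

{\rm(b)} Ground states exist. There is $\lambda_0\in(0,\infty)$ such that, uniformly over all ground states as $\delta\to0$,
\[
\|\phi\|_4^4=\lambda_0^{-4}\delta^{2-\kappa}(1+o(1)),\qquad
\|\phi\|_2^2=\bigl(1-\tfrac\kappa2\bigr)\lambda_0^{-4}\delta^{1-\kappa}(1+o(1)).
\]

{\rm(c)} Every GS satisfies $\|\phi\|_2^2\ge c\delta^{1-\kappa}$. Hence the power of GSs has a positive threshold near $\omega_*$ if and only if the edge is non-degenerate.
\end{theorem}

\begin{theorem}\label{T2}
Let $\phi_n$ be ground states for $\delta_n\to0$. After passing to a subsequence and translating by lattice vectors, there are matrices $T_n\to0$ with $\det T_n=\delta_n^\kappa$, finitely many wave vectors $k_{j,n}\to k_j^*$, and a ground state $A=(A_1,\dots,A_N)$ of the CMEs \eqref{CME}, such that
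\begin{equation}\label{ans}
\phi^\app(x)=\delta_n^{1/2}\sum_{j=1}^N\re^{\ri k_{j,n}\cdot x}\,A_j(T_n^\top x)\cdot\psi(k_j^*;x)
\end{equation}
satisfies $\|\phi_n-\phi^\app\|_q=o(\|\phi_n\|_q)$ for $q=2,4$. Here the entries of $\psi(k_j^*;\cdot)$ form an orthonormal basis of $\ker(L(k_j^*)-\omega_*)$.
\end{theorem}

The third theorem concerns \emph{semi-elliptic} edges, where the band structure has a definite quasi-homogeneous leading part. They are defined in \S\ref{S:semi}, together with a fixed scaling $T_\delta$, a rate $r>0$ and the torus $\Theta$ of phase symmetries of the CMEs. Every non-degenerate edge is semi-elliptic with $T_\delta=\eps I$ and $r=1/2$.

\begin{theorem}\label{T3}
Let the edge be semi-elliptic. In \eqref{ans} use $T_\delta$, and take the zeros of $b$ as wave vectors.

{\rm(a)} Theorem \ref{T2} holds with this choice. The error is $o(\delta_n^{(1-\kappa)/2})$ in $H^2$ and $o(\delta_n^{1/2})$ in $L^\infty$.

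{\rm(b)} Let $A$ be any non-degenerate solution of the CMEs. For every small $\delta$ there are $\theta\in\Theta$ and a GS $\phi$ such that, with the envelopes $\re^{\ri\theta_j}A_j$ in \eqref{ans},
\[
\|\phi-\phi^\app\|_{H^2}\le C\delta^{(1-\kappa)/2+r},\qquad \|\phi-\phi^\app\|_\infty\le C\delta^{1/2+r}.
\]
At a non-degenerate edge these bounds are $C\eps$ and $C\eps^2$.
\end{theorem}

\begin{remark}
In \cite{DU} the kernel of the linearized CMEs must be spanned by $\partial_{y_1}A,\partial_{y_2}A,\ri A$. Then $\theta$ acts as a global phase and can be taken to be zero. Part (b) thus improves the $H^2$ error of \cite{DU} from $\eps^{2/3}$ to the formally expected $\eps$. It needs no evenness, reversibility or smoothness, and it supplies the $L^\infty$ estimate left open there. Norms above $H^2$ require a smoother $V$ and are not considered here.
\end{remark}

\begin{remark}
Theorem \ref{T2} gives no rate, and at an edge that is not semi-elliptic the CMEs may depend on the subsequence. The number $\lambda_0$ does not. Note also that $\kappa$ is not the exponent of the area of $\{b\le t\}$. For the model function $(k_2-k_1^2)^2+k_1^6$ that area is of order $t^{2/3}$, while $\kappa=3/4$.
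\end{remark}

\section{Band structure and Bloch functions}\label{S:band}

By \cite[Theorem 2.1]{FK}, each band function of a 2D periodic Schr\"odinger operator with bounded real potential attains its global extrema at finitely many points modulo $\Gamma^*$. So $b$ has finitely many zeros $k^{(i)}$, the \emph{edge points}. We choose a Brillouin zone that contains them in its interior, and small disjoint discs $U_i$ centred at them. Let $U=\bigcup U_i$.

Let $d_i$ be the dimension of the kernel of $H(k)=-\sigma(L(k)-\omega_*)$ at $k^{(i)}$. Near $\overline{U_i}$, the spectral subspace of the $d_i$ small eigenvalues has an orthonormal basis $\psi=(\psi_1,\dots,\psi_{d_i})$. It depends real-analytically on $k$, with values in $H^2(\PP)\subset C(\PP)$. Let $h(k)$ be the matrix of $H(k)$ in this basis. It is analytic and Hermitian, $h(k^{(i)})=0$, and $h\ge0$ because of the gap. Its smallest eigenvalue is $b(k)$.

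Since $\det h$ has an isolated zero, the \L ojasiewicz inequality gives $b(k)\ge c|k-k^{(i)}|^{D_0}$ for some integer $D_0$. The Taylor polynomial $h^\circ$ of degree $D_0$ therefore satisfies
\begin{equation}\label{taylor}
(1-C|k-k^{(i)}|)\,h\le h^\circ\le(1+C|k-k^{(i)}|)\,h .
\end{equation}
We shrink $U_i$ so that both factors lie in $[1/2,2]$. Let $b^\circ$ be the smallest eigenvalue of $h^\circ$, and put
\[
E_t=\{k\in U:\ b^\circ(k)\le t\}.
\]
These sets are semialgebraic. We say that a set has \emph{complexity} at most $D$ if it is a Boolean combination of at most $D$ polynomial inequalities of degree at most $D$. We use the following standard facts \cite{BCR,vdD}. First-order definitions, $C^2$ cell decomposition and the choice of sections preserve bounded complexity. A semialgebraic function of one variable is either zero or asymptotic to $ct^\kappa$, $\kappa\in\mathbb Q$, as $t\downarrow0$. The complexity of $E_t$ and of its affine images is bounded uniformly in $t$.

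\begin{proof}[Proof of Theorem \ref{T1}(a)]
The function $a(E_t)$ is semialgebraic, positive, and tends to zero. So it is asymptotic to $ct^\kappa$ with $\kappa>0$. By \eqref{taylor} the same holds for $a(\{b\le t\})$.

Since $h\ge0$ vanishes at $k^{(i)}$, we have $h=O(|k-k^{(i)}|^2)$. This gives $\kappa=1$ at a non-degenerate edge. At a degenerate edge, the quadratic part of $h$ at some $k^{(i)}$ has a null vector $e$, $|e|=1$, in some direction. Take this direction as the $p_1$-axis. The function $\langle h(k^{(i)}+p)e,e\rangle$ is nonnegative and has no $p_1^2$ term. Hence it has no $p_1p_2$ or $p_1^3$ term, and it is at most $C(p_1^4+p_2^2)$. So $\{b\le t\}$ contains a rectangle of area $ct^{3/4}$.
\end{proof}

For $f\in L^2(U)$, with values in $\C^{d_i}$ on $U_i$, let
\[
Sf(x)=\frac1{2\pi}\int_U\re^{\ri k\cdot x}f(k)\cdot\psi(k;x)\dd k,\qquad f\cdot\psi=\sum_lf_l\psi_l .
\]
By Bloch theory $S$ is an isometry into $L^2(\R^2)$ and $HS=Sh$. The projection $\Pi=1-SS^*$ commutes with $H$, and $|H|\ge c$ on its range. Translating $Sf$ by $\ell\in\Gamma$ multiplies $f$ by $\re^{-\ri k\cdot\ell}$.

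Multiply $\psi$ by a smooth cutoff in $k$ that equals $1$ on $U_i$, and expand it in a Fourier series in $k$. For $f$ supported in $U_i$ this gives
\begin{equation}\label{transfer}
Sf(x)=\sum_{\nu\in\Z^2}c_\nu(x)\cdot\check f(x+z_\nu),\qquad \sum_\nu\|c_\nu\|_\infty<\infty,
\end{equation}
with $c_\nu$ and $z_\nu\in\R^2$ independent of $f$. Thus bounds for $\check f$ in $L^q$ or in uniformly local $L^2$ carry over to $Sf$.

Finally, set
\[
R=(H+\delta)^{-1},\quad G=\delta^{1/2}|R|^{1/2},\quad \Sigma=\operatorname{sign}(H+\delta),\quad M_\delta(k)=\delta(h(k)+\delta)^{-1}.
\]
Then $\|M_\delta(k)\|=\delta/(b(k)+\delta)$ and
\begin{equation}\label{Gprop}
\delta R=G\Sigma G,\quad GS=SM_\delta^{1/2},\quad \Sigma S=S,\quad \|G\|_{2\to2}\le1,\quad \|G\Pi\|_{L^2\to H^1}\le C\delta^{1/2}.
\end{equation}
The central quantity below is
\[
\lambda(\delta)=\delta^{-\kappa/4}\|G\|_{2\to4}.
\]

\section{Derivation of the Coupled Mode Equations}\label{S:CME}

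\subsection{General case}

\begin{definition}
A \emph{frame} consists of numbers $\delta_n\to0$, real matrices $T_n\to0$ with $\det T_n=\delta_n^\kappa$, and \emph{carriers} $k_{j,n}$, $j=1,\dots,N$, converging to edge points $k_j^*$ (which may coincide), such that:
\begin{enumerate}
\item[(F1)] $|T_n^{-1}(k_{i,n}-k_{j,n})|\to\infty$ for $i\ne j$.
\item[(F2)] For each $(\alpha,\beta,\gamma,j)$, the vector $m=k_{\alpha,n}+k_{\beta,n}-k_{\gamma,n}-k_{j,n}$ is either a fixed element of $\Gamma^*$, or $\operatorname{dist}(0,T_n^{-1}(m+\Gamma^*))\to\infty$. In the first case the quadruple is called \emph{resonant}.
\item[(F3)] $M_{j,n}(p):=M_{\delta_n}(k_{j,n}+T_np)$ converges a.e.\ to a function $M_j(p)$ that is not a.e.\ zero.
\end{enumerate}
\end{definition}

The weight of the symbol near a point $z$ is measured by
\[
\mu_n(z)=\int_{|p|<1}(1_U\|M_{\delta_n}\|)(z+T_np)\dd p .
\]

\begin{lemma}\label{L:frame}
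Let $\delta_n,T_n$ be as above. Suppose that $k_{j,n}$ satisfy {\rm(F1)} and $\mu_n(k_{j,n})\ge c$. After passing to a subsequence and shifting each $k_{j,n}$ by $T_n$ times a bounded vector, they form a frame. Each $M_j$ is a rational Hermitian matrix function with $0\le M_j\le1$. If the eigenvalue at $k_j^*$ is simple, then $M_j=(1+P_j)^{-1}$ with a polynomial $P_j\ge0$.
\end{lemma}

\begin{proof}
The bound on $\mu_n$ forces subsequences of the $k_{j,n}$ to converge to edge points. For $s\in\R^N$ put $l_n(s)=T_n^{-1}\sum_is_i(k_{i,n}-k_i^*)$. Consider the vectors $s=e_\alpha+e_\beta-e_\gamma-e_j$ with $\sum s_ik_i^*\in\Gamma^*$. Along a subsequence, each $l_n(s)$ is bounded or tends to infinity. Let $\pi$ be the orthogonal projection onto the span of those $s$ for which it is bounded. Subtracting $T_nl_n(\pi e_i)$ from $k_{i,n}$ makes $l_n$ vanish on this span. This gives (F2).

By \eqref{taylor} we may compute the limit in (F3) with $h^\circ$ in place of $h$. By Cramer's rule the symbol then equals $X_n(p)/q_n(p)$, with polynomials of bounded degree. Normalize the coefficient vector of $q_n$ to have length one. As $\|X_n\|\le|q_n|$ on the unit disc, the coefficients converge along a subsequence, and $q_n\to q\ne0$. So $X_n/q_n$ converges off the zero set of $q$. The limit is nonzero by the bound on $\mu_n$ and dominated convergence. In the scalar case $X_n$ is constant.
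\end{proof}

Fix a frame. Write \eqref{ans} as $\phi^\app=\delta_n^{1/2}\cA_nA$, and abbreviate $A_j(y;x)=A_j(y)\cdot\psi(k_j^*;x)$. For a function $u$ let $u^\sharp(y)=u(T_n^{-\top}y)$. Then $\|u^\sharp\|_q^q=\delta_n^\kappa\|u\|_q^q$ and $|(\cA_nA)^\sharp|\le C|A|$. Define the vector $\cN_j(A)$ by
\[
\cN_{j,l}(A)(y)=\sum_{(\alpha,\beta,\gamma,j)\ \rm resonant}\int_\PP\re^{\ri m\cdot x}A_\alpha(y;x)A_\beta(y;x)\overline{A_\gamma(y;x)}\;\overline{\psi_l(k_j^*;x)}\dd x,
\]
and put $Q(A)=\langle\cN(A),A\rangle$. The \emph{CMEs} of the frame are
\begin{equation}\label{CME}
A_j=M_j(-\ri\nabla)\,\cN_j(A),\qquad j=1,\dots,N .
\end{equation}
If $M_j=(1+P_j)^{-1}$, they are the differential equations
\begin{equation}\label{CME2}
P_j(-\ri\nabla)A_j+A_j=\cN_j(A).
\end{equation}

For $A\in L^2\cap L^4$ we have
\begin{equation}\label{avg}
\|(\cA_nA)^\sharp\|_2\to\|A\|_2,\qquad \|(\cA_nA)^\sharp\|_4^4\to Q(A),
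\end{equation}
and likewise for the associated multilinear forms. To see this, expand the integrands and approximate the periodic factors uniformly by trigonometric polynomials. Then apply the Riemann--Lebesgue lemma in $y$, using (F1) and (F2). Applying \eqref{avg} and the Cauchy--Schwarz inequality to envelopes that are constant on a disc shows that the density of $Q$ is at least $|A|^4$. Hence $\|A\|_4^4\le Q(A)\le C\|A\|_4^4$.

For $F=(F_j)\in L^2$ put $A_F=(M^{1/2}F)^\vee$, where $M=\operatorname{diag}(M_j)$. Let $\cI_nF=Sf$, where $f$ is the sum of the functions $\delta_n^{-\kappa/2}F_j(T_n^{-1}(k-k_{j,n}))$, each restricted to the disc around $k_j^*$. If $F$ has compact support, then $\|\cI_nF\|=\|F\|$ for large $n$. Put $G^\sharp f=\delta_n^{-\kappa/2}(Gf)^\sharp$, so that $\|G^\sharp\|_{2\to2}\le1$ and $\|G^\sharp\|_{2\to4}=\lambda(\delta_n)$. With $x=T_n^{-\top}y$,
\begin{equation}\label{formula}
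G^\sharp\cI_nF(y)=\frac1{2\pi}\sum_j\re^{\ri k_{j,n}\cdot x}\int\re^{\ri p\cdot y}(M_{j,n}^{1/2}F_j)(p)\cdot\psi(k_{j,n}+T_np;x)\dd p .
\end{equation}
Dominated convergence and the Plancherel identity for the Bloch transform give
\begin{equation}\label{lift}
G^\sharp\cI_nF-(\cA_nA_F)^\sharp\to0\quad\text{in }L^2\cap L^\infty\qquad\text{if $F$ has compact support.}
\end{equation}
By \eqref{avg} and density,
\begin{equation}\label{lower}
0<\lambda_*:=\sup_{\|F\|=1}Q(A_F)^{1/4}\le\liminf\lambda(\delta_n).
\end{equation}

We show in \eqref{lambda} that $\lambda(\delta)$ is bounded. So $M^{1/2}(-\ri\nabla)$ maps $L^2$ to $L^4$ and $L^{4/3}$ to $L^2$, and \eqref{CME} makes sense for $A\in L^4$. A solution has the form $A=A_F$ with $F=M^{1/2}\widehat{\cN(A)}$ and $\|F\|^2=Q(A)$. Hence $Q(A)\ge\lambda_*^{-4}$ if $A\neq0$. Conversely, suppose that $F$ attains the supremum in \eqref{lower}. Its Euler--Lagrange equation says that $\lambda_*^{-2}A_F$ solves \eqref{CME}, with $Q=\lambda_*^{-4}$. This solution is a \emph{ground state} of the CMEs, that is, a nonzero solution with minimal $Q$.

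\subsection{Semi-elliptic edges}\label{S:semi}

Let $\nu_1,\nu_2\in(0,1/2]$, and give $p_1^{i}p_2^{l}$ the weight $i\nu_1+l\nu_2$. The edge is \emph{semi-elliptic} if, for some such weights and some $T_1\in SL_2(\R)$, the following holds at every edge point. The Taylor series of $h(k^{(j)}+T_1p)$ starts with a matrix polynomial $P_j(p)$ of weight $1$ that is positive definite for $p\ne0$.

Choose $0<r\le\min(\nu_1,\nu_2)$ such that all further terms have weight at least $1+r$. Put $T_\delta=T_1\operatorname{diag}(\delta^{\nu_1},\delta^{\nu_2})$. Then $\kappa=\nu_1+\nu_2$ and $\|T_\delta\|\le C\delta^r$. After shrinking $U_j$, we have for $k=k^{(j)}+T_\delta p\in U_j$
\begin{equation}\label{semi}
\delta^{-1}h(k)=P_j(p)+O\bigl(\delta^r(1+|p|)^C\bigr),\qquad \|M_\delta(k)\|\le C(1+|p|^2)^{-1}.
\end{equation}
For every sequence $\delta_n\to0$, the matrices $T_{\delta_n}$ and the carriers $k^{(j)}$ form a frame with CMEs \eqref{CME2}. For simple eigenvalues with definite Hessians these are the CMEs of \cite{DU}. A solution lies in $H^1$, so $\cN(A)\in L^2$ and $A\in H^2$. By iteration it lies in every $H^s$.

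Consider the group of $\theta\in(\R/2\pi\Z)^N$ with $\theta_\alpha+\theta_\beta=\theta_\gamma+\theta_j$ for all resonant quadruples. Let $\Theta$ be its identity component. The group $\GG=\R^2\times\Theta$ acts on solutions by $A_j\mapsto\re^{\ri\theta_j}A_j(\cdot-y_0)$.

\begin{definition}
A solution $A\ne0$ of \eqref{CME2} is \emph{non-degenerate} if the kernel in $H^2$ of the real-linear operator $P(-\ri\nabla)+1-\cN'(A)$ is the tangent space of the orbit $\GG A$.
\end{definition}

This allows more phase symmetries than the condition in \cite{DU}. For instance, $\dim\Theta=3$ for the four-component system at the edge $s_5$ of that paper.

\section{Justification of the Coupled Mode Equations}\label{S:just}

\subsection{Preliminaries}\label{S:prelim}

In this subsection $E\subset\R^2$ is bounded and has complexity at most $D$. Constants may depend on $D$, but not otherwise on $E$. The use of overlaps of Fourier supports in $L^4$ goes back to Fefferman \cite{Fe}. The extraction of a concentrating piece follows the scheme of Bourgain \cite{Bo}.

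A \emph{shell} is a set $W=\{(s,t):s\in I,\ f_-(s)<t<f_+(s)\}$, where $I$ is an interval and $f_-\le f_+$ are both convex or both concave. Up to a null set, $E$ is a disjoint union of boundedly many shells of bounded complexity. Indeed, cell decomposition gives cells on which $f_\pm''$ do not change sign. If one function is convex and the other concave, an affine function lies between them and cuts the cell into two shells. By reflection it suffices to discuss convex $f_\pm$.

\begin{lemma}\label{L:L4}
For a shell $W$ and $\xi\in\R^2$ there are convex sets $\cC_1,\cC_2\subset W$ such that $X_\xi=W\cap(\xi-W)$ is covered, up to a null set, by $\cC_1,\cC_2,\xi-\cC_1,\xi-\cC_2$. If $f\in L^2$ is supported in $E$, then
\[
\|\check f\|_4^4\le C\,a(E)\,\|f\|^4 .
\]
\end{lemma}

\begin{proof}
Move the origin to $\xi/2$. Points of $W\cap(-W)$ satisfy $-f_+(-s)<t<f_+(s)$. The function $f_+(s)+f_+(-s)$ is even and convex. So the set of $s>0$ in $I\cap(-I)$ where it is positive is an interval $I'$. On $I'$ some affine function $l$ lies between the concave function $-f_+(-s)$ and the convex function $f_+(s)$. The sets
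\[
\cC_1=\{s\in I',\ f_-(s)<t<l(s)\},\qquad -\cC_2=\{s\in I',\ l(s)<t<-f_-(-s)\}
\]
are convex and lie in $W$ and $-W$, respectively. Up to a null set they cover the part $s>0$ of $W\cap(-W)$. Their reflections cover the part $s<0$.

In particular $|X_\xi|\le16a(W)$. For $f$ supported in $W$, the Cauchy--Schwarz inequality gives
\[
|f*f(\xi)|^2\le|X_\xi|\,(|f|^2*|f|^2)(\xi).
\]
Integrate in $\xi$, use $\|\check f\|_4^2=c\|f*f\|$, and sum over the shells.
\end{proof}

\begin{lemma}\label{L:cover}
There is $N_0=N_0(D)$ with the following property. If $a(E)\le a_0$ and $\eta>0$, then $\{z:|E\cap B(z,1)|\ge\eta\}$ is covered by $N_0$ discs whose radius depends only on $D,a_0,\eta$.
\end{lemma}

\begin{proof}
Let $E'=E\cap B(z,1)$ have area at least $\eta$. Every line meets $E'$ in boundedly many intervals. So keeping only the centres of horizontal segments of length $2\rho$ in $E'$ removes an area of at most $C\rho$. Repeat this in the vertical direction. For $\rho=c\eta$ some point survives, and hence $E'$ contains a disc of radius $\rho$. It thus suffices to cover $Z=\{z:B(z,\rho)\subset E\}$.

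Each coordinate projection of $Z$ consists of at most $C(D)$ intervals or points, and we only have to bound their lengths. Over an interval of length $\tau$, choose a semialgebraic section of $Z$. On a subinterval of length $c\tau$ it is $C^2$, convex or concave, and its slope has modulus either at most $1$ or at least $1$ throughout. In the second case interchange the axes. So $Z$ contains the graph of a convex or concave $1$-Lipschitz function over an interval of length $\tau'\ge c\tau$.

Cut this interval into $n=\lceil2\sqrt{\tau'/\rho}\,\rceil$ equal parts. On one part the slope varies by at most $2/n$, so the graph stays within $2\tau'/n^2\le\rho/2$ of its chord. The $\rho/2$-neighbourhood of this chord is convex and lies in $E$. Hence $\rho\tau'/n\le4a_0$, which bounds $\tau'$.
\end{proof}

\begin{lemma}\label{L:inverse}
Let $a(E)\le a$, and let $f$ be supported in $E$ with $\|f\|\le1$ and $\|\check f\|_4^4\ge\eta a$. Then there are an ellipse $B_0\subset E$ with $|B_0|\ge ca$, a set $B'\subset E$ of complexity at most $C$ contained in a translate of $CB_0$, and $x\in\R^2$, such that
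\[
\Bigl|\int_{B'}\re^{\ri k\cdot x}f(k)\dd k\Bigr|\ge c\,a^{1/2}.
\]
The constants depend only on $D$ and $\eta$.
\end{lemma}

\begin{proof}
We first prove, for $0<\vartheta<1$ and all $f$ supported in $E$, that
\begin{equation}\label{refined}
\|\check f\|_4^4\le Ca\Bigl(\vartheta\|f\|^4+\|f\|^2\sup_B\|f\|^2_{L^2(B)}\Bigr).
\end{equation}
Here $C=C(D)$, and $B$ runs over the translates of $C_\vartheta B_0$, where $B_0\subset E$ is any ellipse of area $\vartheta a$.

We may assume that $f$ is supported in one shell $W$. Call $k$ \emph{good} if $k+B_k\subset W$ for some ellipse $B_k$ of area $\vartheta a$ centred at $0$. The other points of $W$ form a set of bounded complexity that contains no ellipse of area $\vartheta a$. By Lemma \ref{L:L4} they contribute only to the first term of \eqref{refined}. So let $f$ be supported on good points.

Let ${\rm St}(k)$ be the union of all segments in $W$ that start at $k$. For good $k$ we claim that
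\begin{equation}\label{star}
{\rm St}(k)\subset k+\rho B_k,\qquad \rho=17\pi/\vartheta .
\end{equation}
Write $W=\cC\setminus\cC'$ with the convex sets $\cC=\{t>f_-\}$ and $\cC'=\{t\ge f_+\}$. After an affine map, $k=0$, $B_k$ is the unit disc, $a=\pi/\vartheta$, and the segment is $[0,z]$ with $z=(|z|,0)$. The two triangles with vertices $0,z,(0,\pm\frac12)$ lie in $\cC$, and their union is convex. If $\cC'$ met both, it would meet $[0,z]$. So one of them lies in $W$. Hence $|z|/4\le4a$, which proves \eqref{star}.

Let $X'_\xi=\{k\in X_\xi:|{\rm St}(k)\cap X_\xi|\ge\vartheta a\}$. For the sets $\cC_i$ of Lemma \ref{L:L4}, the intersection $\cC_i\cap X_\xi$ either lies in $X_\xi'$ or has area less than $\vartheta a$. So $X'_\xi$ and $\xi-X'_\xi$ cover $X_\xi$ up to an area of $4\vartheta a$. The Cauchy--Schwarz inequality on each part gives
\[
\|f*f\|^2\le Ca\Bigl(\vartheta\|f\|^4+\int|f(k)|^2\int_{\{k':\,k\in X'_{k+k'}\}}|f(k')|^2\dd k'\dd k\Bigr).
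\]
If $k$ is good and $k\in X'_{k+k'}$, then \eqref{star} implies $|W\cap(k'+\rho B_k)|\ge\vartheta a$. Map $\rho B_k$ linearly onto the unit disc and apply Lemma \ref{L:cover}. It shows that, for fixed $k$, all such $k'$ lie in $N_0$ translates of $C_\vartheta B_k$. This proves \eqref{refined}.

Now fix $\vartheta$ with $C\vartheta\le\eta/32$. As long as $\|\check f\|_4^4\ge\eta a/16$, estimate \eqref{refined} gives an ellipse $B$ with $\|f\|_{L^2(B)}\ge c$. Replace $f$ by $f1_{E\setminus B}$ and repeat. The process stops after at most $c^{-2}$ steps. By the triangle inequality, one of the removed pieces $g=f1_{B'}$ has $\|\check g\|_4^4\ge ca$. The claim follows from $\|\check g\|_4^4\le\|\check g\|_\infty^2\|g\|^2$.
\end{proof}

\subsection{Justification Step I: Ground states}

We have $a(E_t)\le Ct^\kappa$ for all $t>0$. Lemma \ref{L:L4} and \eqref{transfer} give the first of the estimates
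\begin{equation}\label{dyadic}
\|S1_{E_t}g\|_4\le Ct^{\kappa/4}\|g\|,\qquad \|S1_{U\setminus E_t}(h+\delta)^{-1/2}g\|_4\le Ct^{\kappa/4-1/2}\|g\| .
\end{equation}
The second follows by summing the first over the sets $E_{2^{i+1}t}\setminus E_{2^it}$, $i\ge0$, since $\kappa<2$. We deduce that
\begin{equation}\label{lambda}
c\le\lambda(\delta)\le C .
\end{equation}
For the upper bound take $t=\delta$ and use \eqref{Gprop}. For the lower bound let $\delta_n\to0$. The set $E_{\delta_n}$ contains an ellipse $k_{1,n}+T_nB(0,c)$ with $\det T_n=\delta_n^\kappa$, and $\|M_{\delta_n}\|\ge1/3$ there. Also $T_n\to0$, because $E_{\delta_n}$ shrinks to the edge points. Now apply Lemma \ref{L:frame} and \eqref{lower} with $N=1$.

We call a frame \emph{complete} if
\[
\lim_{\rho\to\infty}\limsup_{n\to\infty}\ \sup\{\mu_n(z):\ |T_n^{-1}(z-k_{j,n})|\ge\rho\text{ for all }j\}=0 .
\]
A bounded sequence $f_n\in L^2(\R^2)$ has the \emph{profile} $F$ if $\delta_n^{\kappa/2}(S^*f_n)(k_{j,n}+T_np)$, restricted to the disc around $k_j^*$, converges weakly to $F_j$ for each $j$. Some subsequence always has a profile.

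\begin{lemma}\label{L:local}
If $f_n$ has the profile $F$ in a complete frame, then $G^\sharp f_n-(\cA_nA_F)^\sharp\to0$ in $L^2_{\rm loc}$.
\end{lemma}

\begin{proof}
By \eqref{Gprop}, $G^\sharp\Pi f_n\to0$ in $L^2$. Split $S^*f_n$ into the part near the carriers, where $|p|<\rho$, and the rest. For the near part use \eqref{formula}. Replacing $\psi(k_{j,n}+T_np)$ by $\psi(k_j^*)$ costs $o(1)$ uniformly. The remaining integrals converge boundedly and pointwise in $y$, with limit $A_{F1_{|p|<\rho}}$. This tends to $A_F$ in $L^2$ as $\rho\to\infty$.

For the rest, choose $\chi$ with $|\chi|\ge1$ on the unit disc and with $\hat\chi$ bounded and compactly supported. For any $w$ and $y_0$,
\[
\|\check w\|^2_{L^2(B(y_0,1))}\le C\bigl\||\hat\chi|*|w|\bigr\|^2\le C\sum_{\square}\|w\|_{L^1(\square)}^2,
\]
where the squares $\square$ have side $1/2$ and tile the plane. Let $g$ be supported in a set $Z$, and take $w(p)=\delta_n^{\kappa/2}(M_{\delta_n}^{1/2}g)(T_np)$. The Cauchy--Schwarz inequality and \eqref{transfer} give
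\[
\|G^\sharp Sg\|^2_{L^2(B(y_0,1))}\le C\sup_Z\mu_n\,\|g\|^2 .
\]
By completeness, the rest is therefore small for large $\rho$.
\end{proof}

\begin{proposition}\label{P:compact}
Let $\delta_n\to0$, $\lambda(\delta_n)\to\lambda$, $\|f_n\|\to1$ and $\delta_n^{-\kappa/4}\|Gf_n\|_4\to\lambda$. After passing to a subsequence and translating by lattice vectors, there is a complete frame with $\lambda_*=\lambda$ in which the profile $F$ of $f_n$ satisfies $\|F\|=1$ and $Q(A_F)=\lambda^4$. Moreover,
\[
G^\sharp f_n-(\cA_nA_F)^\sharp\to0\quad\text{in }L^2\cap L^4 .
\]
\end{proposition}

\begin{proof}
\emph{The scaling.} For large fixed $K$, \eqref{Gprop} and \eqref{dyadic} give
\[
\|S1_{E_{K\delta_n}}M_{\delta_n}^{1/2}S^*f_n\|_4\ge c\delta_n^{\kappa/4}.
\]
By \eqref{transfer}, one scalar component $g_n$ of $1_{E_{K\delta_n}}M_{\delta_n}^{1/2}S^*f_n$, on one disc $U_i$, has $\|\check g_n\|_4^4\ge c\delta_n^\kappa$. Apply Lemma \ref{L:inverse} with $a=C\delta_n^\kappa$. Write its ellipse $B_0$ as the image under $T_n$ of a disc, with $\det T_n=\delta_n^\kappa$. Then $T_n\to0$, and the set $B'_n$ of the lemma lies in $z_n+T_nB(0,C)$ for some $z_n$. Its diameter tends to zero, so we may replace the point $x$ of the lemma by a nearest lattice point. After a lattice translation,
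\begin{equation}\label{nonvan}
\Bigl|\int_{B_n'}g_n\dd k\Bigr|\ge c\delta_n^{\kappa/2}.
\end{equation}
By the Cauchy--Schwarz inequality, $\mu_n(k_{1,n})\ge c$ for some $k_{1,n}\in z_n+T_nB(0,C)$.

\emph{The carriers.} If the completeness condition fails for the carriers chosen so far, then along a subsequence we can add a carrier that satisfies (F1) and $\mu_n\ge c$. This can happen only finitely often. Indeed, $\mu_n(z)\ge\eta$ implies that $T_n^{-1}E_{K'\delta_n}$ meets $B(T_n^{-1}z,1)$ in an area of at least $\eta/2$, where $K'=K'(\eta)$. Also $a(T_n^{-1}E_{K'\delta_n})$ is bounded in $n$. By Lemma \ref{L:cover} and (F1) there are at most $N_0$ carriers, and $N_0$ does not depend on $\eta$. Lemma \ref{L:frame} now gives a complete frame. Let $F$ be the profile of a subsequence.

The sets $T_n^{-1}(B_n'-k_{1,n})$ lie in a fixed disc and meet every line in boundedly many intervals. So their indicator functions have bounded variation and converge in $L^2$ along a subsequence. Passing to the limit in \eqref{nonvan} gives $F_1\ne0$.

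\emph{No splitting.} We argue as in \cite{BL}. Let $\rho_n\to\infty$ slowly, and put $w_n=f_n-\cI_n(F1_{|p|<\rho_n})$. Then $w_n$ has profile $0$ and $\|w_n\|^2\to1-\|F\|^2$. By \eqref{lift},
\[
G^\sharp f_n=(\cA_nA_F)^\sharp+G^\sharp w_n+o(1)\quad\text{in }L^2\cap L^4 .
\]
The sequence $G^\sharp w_n$ is bounded in $L^4$, and it tends to zero in $L^2_{\rm loc}$ by Lemma \ref{L:local}. So $|G^\sharp w_n|^q\rightharpoonup0$ in $L^{4/q}$ for $q=1,2,3$. Since $|(\cA_nA_F)^\sharp|\le C|A_F|\in L^4$, the mixed terms in the fourth power vanish in the limit. With \eqref{avg} and \eqref{lower} we get
\[
\lambda^4=Q(A_F)+\lim\|G^\sharp w_n\|_4^4\le\lambda^4\bigl(\|F\|^4+(1-\|F\|^2)^2\bigr).
\]
As $0<\|F\|\le1$, this forces $\|F\|=1$. Thus $w_n\to0$, $Q(A_F)=\lambda^4$ and $\lambda_*=\lambda$.
\end{proof}

\begin{lemma}\label{L:limit}
The limit $\lambda_0=\lim_{\delta\to0}\lambda(\delta)$ exists.
\end{lemma}

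\begin{proof}
Proposition \ref{P:compact} gives a frame with $\lambda_*=\limsup_{\delta\to0}\lambda(\delta)$. Consider all tuples $(\delta,T,k_1,\dots,k_N)$ with $\det T=\delta^\kappa$ that satisfy the resonance identities of this frame. Define their defect as the sum of:
\begin{itemize}
\item $\|T\|$, the numbers $|k_j-k_j^*|$, and $|T^{-1}(k_i-k_j)|^{-1}$ for $i\ne j$;
\item $|T^{-1}(k_\alpha+k_\beta-k_\gamma-k_j-m^*)|^{-1}$ for each non-resonant quadruple with $m^*:=k_\alpha^*+k_\beta^*-k_\gamma^*-k_j^*\in\Gamma^*$;
\item the distances of the normalized polynomials $X,q$ in the proof of Lemma \ref{L:frame} from their limits in the given frame.
\end{itemize}
The infimum of the defect at fixed $\delta$ is a semialgebraic function of $\delta$. It tends to zero along a sequence, hence as $\delta\to0$. So every sequence $\delta_n\to0$ belongs to a frame with the same resonances and the same $M_j$, and therefore the same $\lambda_*$. By \eqref{lower}, $\liminf_{\delta\to0}\lambda(\delta)\ge\lambda_*$.
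\end{proof}

\begin{proof}[Proof of Theorems \ref{T1}(b) and \ref{T2}]
We use the dual variational method, cf.\ \cite{AL}. Let
\[
\Lambda(\delta)=\sup\{\langle Rv,v\rangle:\|v\|_{4/3}=1\}.
\]
By \eqref{Gprop},
\begin{equation}\label{dual}
\delta\langle Rv,v\rangle=\|Gv\|^2+O(\delta)\|v\|_{4/3}^2,\qquad\text{so}\qquad \delta^{1-\kappa/2}\Lambda(\delta)\to\lambda_0^2 .
\end{equation}
For a GS put $v=|\phi|^2\phi$. Then $\|\phi\|_4^4=\langle Rv,v\rangle\le\Lambda\|\phi\|_4^6$, that is,
\begin{equation}\label{least}
\|\phi\|_4^2\ge1/\Lambda(\delta).
\end{equation}

Equality is attained. For fixed $\delta$, Ekeland's principle gives a maximizing sequence $v_n=|u_n|^2u_n$ with $\|u_n\|_4=1$ and $Rv_n-\Lambda u_n\to0$ in $L^4$. The sequence $Rv_n$ is bounded in $H^1$ and does not tend to zero in $L^4$. By Lions' lemma \cite[Lemma I.1]{Li}, lattice translates of a subsequence have a weak limit $\Lambda u\ne0$. Then $u_n\to u$ in $L^4_{\rm loc}$, so $R(|u|^2u)=\Lambda u$ and $\|u\|_4\le1$. Thus $\Lambda^{-1/2}u$ is a GS with equality in \eqref{least}. This proves existence, and \eqref{dual} gives the formula for $\|\phi\|_4^4$.

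Now let $\phi$ be any ground state. Let $\delta'=(1+\tau)\delta$ with $|\tau|$ small, and $R'=(H+\delta')^{-1}$. We have $R'=R-\tau\delta R'R$ and
\[
\langle R'Rv,v\rangle=\langle(1-\tau\delta R')\phi,\phi\rangle=(1+O(\tau))\|\phi\|^2 .
\]
Testing $\Lambda(\delta')$ with $v$, for which $\|v\|_{4/3}^2=\Lambda(\delta)^{-3}$, yields
\[
\tau(1+O(\tau))\,\delta\Lambda(\delta)^2\|\phi\|^2\ge1-\frac{\Lambda(\delta')}{\Lambda(\delta)}\ \longrightarrow\ 1-(1+\tau)^{\kappa/2-1}\qquad(\delta\to0).
\]
Letting $\tau\to0$ from both sides gives $\delta\Lambda^2\|\phi\|^2\to1-\kappa/2$. This completes Theorem \ref{T1}(b).

Finally, put $f=\delta^{(\kappa-3)/2}\Sigma Gv$. Then $\phi=\delta^{(1-\kappa)/2}Gf$. By \eqref{dual}, $\|f\|\to\lambda_0^{-2}$ and $\delta^{-\kappa/4}\|Gf\|_4\to\lambda_0^{-1}$. So Proposition \ref{P:compact} applies to $\lambda_0^2f$. Since $\phi^\sharp=\delta^{1/2}G^\sharp f$, it gives Theorem \ref{T2} with the CME ground state $A=\lambda_0^{-2}A_F$.
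\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(c)]
For a GS $\phi=R(|\phi|^2\phi)$ and any $t>0$, \eqref{Gprop}, \eqref{dyadic} and duality give
\[
\|\phi\|_4\le Ct^{\kappa/4}\|\phi\|+C(t^{\kappa/2-1}+1)\|\phi\|_4^3 .
\]
If $C\|\phi\|_4^2\le1/4$, choose $t^{1-\kappa/2}=4C\|\phi\|_4^2$. Then $\|\phi\|^2\ge ct^{1-\kappa}$, and $t\ge c\delta$ by \eqref{dual} and \eqref{least}.

Otherwise $\|\phi\|_4\ge c$. Equation \eqref{GP} and the inequality $\|\phi\|_4^4\le C\|\phi\|^2\|\nabla\phi\|^2$ give $\|\nabla\phi\|^2\le C\|\phi\|^2(1+\|\nabla\phi\|^2)$. If $\|\phi\|$ were small, $\|\nabla\phi\|$ and $\|\phi\|_4$ would be small too. So $\|\phi\|\ge c$ in this case.
\end{proof}

\subsection{Justification Step II: Persistence}

Let the edge be semi-elliptic, and use the frame of \S\ref{S:semi}. It is complete by \eqref{semi}, and the map $\cI$ is now a contraction on all of $L^2$. By \eqref{semi}, \eqref{transfer}, \eqref{Gprop} and the Hausdorff--Young inequality,
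\begin{equation}\label{L6}
\|G\|_{2\to6}\le C\delta^{\kappa/3},\qquad \|R\|_{2\to\infty}\le C\delta^{\kappa/2-1}.
\end{equation}
On $L^2(\R^2)$, viewed as a real Hilbert space, define
\[
\Phi(f)=\tfrac12\langle\Sigma f,f\rangle-\tfrac14\|G^\sharp f\|_4^4 .
\]
By \eqref{lambda}, its derivatives are bounded on bounded sets, uniformly in $\delta$. With $\phi=\delta^{(1-\kappa)/2}Gf$,
\begin{equation}\label{grad}
\nabla\Phi(f)=\delta^{(\kappa-3)/2}G\bigl[(H+\delta)\phi-|\phi|^2\phi\bigr].
\end{equation}
So nonzero critical points give GSs.

\begin{lemma}\label{L:res}
Let $A=A_F$ solve \eqref{CME2}, with $F=M^{1/2}\widehat{\cN(A)}$. Then $\|\nabla\Phi(\cI F)\|\le C\delta^r$. If $\phi=\delta^{(1-\kappa)/2}Gf$ solves \eqref{eq} and $\|f-\cI F\|\le\eta\le1$, then
\[
\|\phi-\phi^\app\|_{H^2}\le C\delta^{(1-\kappa)/2}(\eta+\delta^r),\qquad \|\phi-\phi^\app\|_\infty\le C\delta^{1/2}(\eta+\delta^r).
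\]
The constants are uniform on the orbit $\GG A$.
\end{lemma}

\begin{proof}
Put $\phi_0=\delta^{(1-\kappa)/2}G\cI F$. The function $F$ lies in every polynomially weighted $L^2$ space. The maps $X\mapsto(1+X)^{\pm1/2}$ are Lipschitz on nonnegative matrices. So \eqref{formula} and \eqref{semi} give
\begin{equation}\label{phi0}
\|(\phi_0-\phi^\app)^\sharp\|_{L^2\cap L^\infty}\le C\delta^{1/2+r}.
\end{equation}
Since $M^{-1/2}F=\widehat{\cN(A)}$, we get in the same way, in $L^2$,
\[
\delta^{(\kappa-3)/2}(H+\delta)\phi_0=\cI\widehat{\cN(A)}+O(\delta^r).
\]

By \eqref{phi0}, the function $\delta^{(\kappa-3)/2}|\phi_0|^2\phi_0$ equals, up to $O(\delta^r)$ in $L^2$, a finite sum of terms $\delta^{\kappa/2}Z(T_\delta^\top x)\re^{\ri\xi\cdot x}\chi(x)$. Here $Z\in\bigcap_sH^s$, $\chi\in C(\PP)$, and $\xi$ is $k^{(\alpha)}+k^{(\beta)}-k^{(\gamma)}$ reduced modulo $\Gamma^*$. Restricting $\hat Z(p)$ to a small fixed disc in the variable $T_\delta p$ costs less than any power of $\delta$. The Bloch transform of the term is then $\delta^{-\kappa/2}\hat Z(p)\chi(x)$, where $k=\xi+T_\delta p$.

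If $\xi$ is not an edge point, the term lies in a spectral subspace where $|H|\ge c$. If $\xi=k^{(j)}$, the same is true of its image under $\Pi$. Its image under $S^*$ has the components
\[
\delta^{-\kappa/2}\hat Z(p)\bigl(\langle\chi,\psi_l(k^{(j)})\rangle+O(\delta^r|p|)\bigr),
\]
and these leading parts add up to $S^*\cI\widehat{\cN(A)}$. Therefore
\begin{equation}\label{res}
(H+\delta)\phi_0-|\phi_0|^2\phi_0=\delta^{(3-\kappa)/2}(w_1+w_2),\qquad \|w_1\|\le C\delta^r,\quad\|w_2\|\le C,
\end{equation}
with $w_2$ in a spectral subspace where $|H|\ge c$. As $\|Gw_2\|\le C\delta^{1/2}$ and $r\le1/2$, the first claim follows from \eqref{grad}.

The error bound in $L^2$ follows from \eqref{phi0} and $\|G\|_{2\to2}\le1$. By \eqref{eq} and \eqref{L6}, $\|H\phi\|\le C\delta^{(3-\kappa)/2}$. The Bloch waves in \eqref{ans} are annihilated by $H$, so in $H\phi^\app$ at least one derivative falls on a smooth envelope. Hence $\|H\phi^\app\|\le C\delta^{(1-\kappa)/2+r}$. The graph norm of $H$ is equivalent to the $H^2$ norm, which gives the $H^2$ bound. Finally,
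\[
\phi-\phi_0=R(|\phi|^2\phi-|\phi_0|^2\phi_0)-\delta^{(3-\kappa)/2}R(w_1+w_2).
\]
By \eqref{L6}, the first bracket has $L^2$ norm at most $C\delta^{(3-\kappa)/2}\eta$. Also $\|Rw_2\|_{H^2}\le C$. Now \eqref{L6} and \eqref{phi0} give the $L^\infty$ bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
By \eqref{semi}, $E_{K\delta}\subset\bigcup_j(k^{(j)}+T_\delta B(0,C_K))$. So the matrix $T_n$ in the proof of Proposition \ref{P:compact} differs from $T_{\delta_n}$ by a bounded factor of determinant one. Moreover, $B_n'\subset k^{(j)}+T_{\delta_n}B(0,C)$ for some $j$. That proof therefore works in the present frame, and $w_n\to0$ gives $\|f_n-\cI F\|\to0$. Apply Lemma \ref{L:res} with $\eta=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Instead of imposing a symmetry, we reduce to the orbit and minimize along it, as in \cite{AB}. For $g=(y_0,\theta)\in\GG$ put $(gF)_j=\re^{\ri\theta_j-\ri p\cdot y_0}F_j$ and $f_g=\cI(gF)$. Let $\cT_g$ be the space of the derivatives $\partial_Xf_g$, where $X$ is in the Lie algebra of $\GG$. Take $X$ in a fixed complement of the Lie algebra of the stabilizer of $F$. Then $\|\partial_Xf_g\|\ge c|X|$ and $\|\partial_X^2f_g\|\le C|X|^2$, uniformly in $g$ and in small $\delta$.

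Translation by $\ell\in\Gamma$ preserves $\Phi$. It maps $f_g$ to $f_{g_\ell g}$, where $g_\ell=(T_\delta^\top\ell,(-k^{(j)}\cdot\ell)_j)$. These phases satisfy the resonance relations. So $g_\ell\in\GG$ for all $\ell$ in a fixed sublattice $\Gamma_0$ of finite index. Modulo $\Gamma_0$ every $g$ has $|y_0|\le C\delta^r$, and the quotient $\GG/\Gamma_0$ is compact.

We claim that, for small $\delta$ and all $g$,
\begin{equation}\label{hess}
\operatorname{dist}(\Phi''(f_g)w,\cT_g)\ge c\|w\|\qquad\text{for }w\perp\cT_g .
\end{equation}
If not, there are $\delta_n\to0$, $g_n$, unit vectors $w_n\perp\cT_{g_n}$ and bounded $\zeta_n\in\cT_{g_n}$ with $\Phi''(f_{g_n})w_n-\zeta_n\to0$. We may assume that $g_n\to g$ and that $w_n,\zeta_n$ have profiles $F',\zeta$. Then $\zeta$ is tangent to the orbit at $gF$, and $F'$ is orthogonal to the tangent space. With $u_n=G^\sharp f_{g_n}$,
\[
\Phi''(f_{g_n})w_n=\Sigma w_n-(G^\sharp)^*\bigl[2|u_n|^2G^\sharp w_n+u_n^2\,\overline{G^\sharp w_n}\bigr].
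\]
By \eqref{phi0}, $u_n-(\cA_ngA)^\sharp\to0$ uniformly, and $gA$ tends to zero at infinity. By Lemma \ref{L:local} we may thus replace $u_n$ and $G^\sharp w_n$ in the bracket by $(\cA_ngA)^\sharp$ and $(\cA_nA_{F'})^\sharp$. The error is $o(1)$ in $L^2$.

Test with $\cI F''$, where $F''$ has compact support, and use \eqref{avg} and \eqref{lift}. This gives $JF'=\zeta$, where
\[
JF'=F'-M^{1/2}\bigl(\cN'(gA)A_{F'}\bigr)^\wedge .
\]
The operator $J$ is self-adjoint. By non-degeneracy its kernel is the tangent space of the orbit. So $\zeta$ lies in both its range and its kernel, and $\zeta=0$. Then $F'$ lies in the kernel and is orthogonal to it, so $F'=0$. The bracket now tends to zero, and hence $\Sigma w_n-\zeta_n\to0$. But $\Sigma w_n$ is a unit vector orthogonal to $\cT_{g_n}$, because $\Sigma S=S$. This contradiction proves \eqref{hess}.

The compression of $\Phi''(f_g)$ to $\cT_g^\perp$ is self-adjoint, so by \eqref{hess} it has a uniformly bounded inverse. Lemma \ref{L:res} and the contraction principle give a locally unique $w_g\perp\cT_g$ with
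\[
\nabla\Phi(f_g+w_g)\in\cT_g,\qquad \|w_g\|\le C\delta^r .
\]
By the implicit function theorem $w_g$ is $C^1$ in $g$. By uniqueness, $\Phi(f_g+w_g)$ is invariant under $\Gamma_0$. So it attains its minimum at some $g=(y_0,\theta)$ with $|y_0|\le C\delta^r$.

At this point write $\nabla\Phi(f_g+w_g)=\partial_Xf_g$. Differentiating $\langle\partial_Xf_g,w_g\rangle=0$ along $X$, we obtain
\[
0=\partial_X\Phi(f_g+w_g)=\|\partial_Xf_g\|^2-\langle\partial_X^2f_g,w_g\rangle\ge(c-C\delta^r)|X|^2 .
\]
Hence $X=0$, and $f=f_g+w_g$ is a critical point of $\Phi$. Since $\|f-f_{(0,\theta)}\|\le C\delta^r$, Lemma \ref{L:res} completes the proof.
\end{proof}

\section{A potential with a degenerate band edge}\label{S:ex}

The example rests on the frustration of anisotropic triangular lattices, which is well known for tight-binding models of cold atoms, see e.g.\ \cite{St}.

\begin{proposition}
There is a smooth periodic $V$ for which the top of the first band is a semi-elliptic gap edge with $\kappa=3/4$ and $r=1/4$. The CME is
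\[
c_1\partial_{y_1}^4A-c_2\partial_{y_2}^2A+A=c_3|A|^2A,\qquad c_1,c_2,c_3>0 .
\]
The ground states at this edge have power asymptotic to $c\delta^{1/4}$.
\end{proposition}

\begin{proof}
Let $v\ge0$ be smooth, radial, nonzero and supported in the unit disc. Let $-\zeta_0^2<0$ be the lowest eigenvalue of $-\Delta-v$. Let $\Gamma$ be generated by vectors $\ell_\pm$ of large length $\varrho$ that are mirror images in the $x_1$-axis, with $|\ell_++\ell_-|=\varrho+s$. Here $t=\re^{-\zeta_0s}$ ranges over $[1/4,3/4]$. Put $V=-\sum_{\ell\in\Gamma}v(\cdot-\ell)$ and $\theta=(k\cdot\ell_+,k\cdot\ell_-)$.

By the Birman--Schwinger principle, $-\zeta^2$ is an eigenvalue of $L(k)$ exactly when $1$ is an eigenvalue of $\cK=\sum_\ell\re^{\ri k\cdot\ell}\cK_\ell$. Here $\cK_\ell$ has the kernel
\[
(2\pi)^{-1}\sqrt{v(x)}\,K_0(\zeta|x-x'-\ell|)\sqrt{v(x')},
\]
with the modified Bessel function $K_0$. The top eigenvalue $\beta(\zeta)$ of $\cK_0$ is simple and has a positive radial eigenfunction $u$. It satisfies $\beta(\zeta_0)=1$ and $\beta'(\zeta_0)<0$.

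Let $\tau=K_0(\zeta_0\varrho)$, and allow complex $\zeta,\theta$ with $|\zeta-\zeta_0|\le1/\varrho$ and $|\operatorname{Im}\theta|\le1$. The six terms with $\ell=\pm\ell_+,\pm\ell_-,\pm(\ell_++\ell_-)$ have norm $O(\tau)$. All other $\ell\ne0$ have length at least $1.7\varrho$ and contribute $O(\tau^{3/2})$ in total. The mean value property for $\Delta-\zeta^2$ gives $\int u\,\cK_\ell u=c(\zeta)K_0(\zeta|\ell|)$ for $\ell\ne0$, with $c(\zeta_0)>0$. By first order perturbation theory, $\cK$ has the eigenvalue
\[
\beta(\zeta)+2c(\zeta)\bigl[K_0(\zeta\varrho)(\cos\theta_1+\cos\theta_2)+K_0(\zeta(\varrho+s))\cos(\theta_1+\theta_2)\bigr]+O(\tau^{3/2}).
\]
By Rouch\'e's theorem it equals $1$ at a unique $\zeta=\zeta_0+O(\tau)$, which is analytic in $\theta$. Put $\theta_{1,2}=\pi+p_1\pm p_2$. The corresponding band function is
\[
\omega_1=-\zeta_0^2-c\tau\,\Psi(p),\qquad \Psi(p)=-2\cos p_1\cos p_2+t\cos2p_1+o(1),\qquad c>0 .
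\]
The $o(1)$ tends to zero as $\varrho\to\infty$, uniformly in $t$ and in a complex strip, hence with all $p$-derivatives.

For a fixed $\zeta_1$ slightly below $\zeta_0$, the second eigenvalue of $\cK$ stays below $1$ for real $\theta$ and large $\varrho$. So all other bands lie above $-\zeta_1^2$, and $\max\omega_1$ is a gap edge.

By the mirror symmetries of $V$, the function $\Psi$ is even in $p_1$ and in $p_2$. We have $\partial_{p_1}^2\Psi(0)=2-4t+o(1)$, and this depends continuously on $t$. So it vanishes for some $t=t(\varrho)\to1/2$. With this choice,
\[
\Psi+\tfrac32\to(\cos p_1-\cos p_2)^2+\sin^2p_2 .
\]
The limit vanishes only at $\theta=(\pi,\pi)$ modulo $2\pi$. Near that point, evenness gives
\[
\Psi(p)-\Psi(0)=(\tfrac14+o(1))p_1^4+(1+o(1))p_2^2+O(p_1^6+p_1^2p_2^2+p_2^4),
\]
uniformly in $\varrho$. For large $\varrho$ this point is therefore the only edge point. The edge is semi-elliptic with weights $(1/4,1/2)$. The statement on the power is Theorem \ref{T1}(b).
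\end{proof}

\section{Conclusions}

At every gap edge of the 2D periodic Gross--Pitaevskii equation, the ground states are described by a finite system of CMEs, and their action and power obey exact power laws. The exponent is read off from ellipses inscribed in the sublevel sets of the band function. The familiar 2D power threshold occurs precisely at non-degenerate edges, and smooth potentials without it exist. At semi-elliptic edges, non-degenerate CME solitons persist without any symmetry, with error rates in $H^2$ and $L^\infty$. Two questions remain open. One is a convergence rate in Theorem \ref{T2}. The other is the 3D case, since \S\ref{S:prelim} relies on planar convexity.

\begin{thebibliography}{99}\small
\bibitem{AL} S. Alama and Y. Y. Li, Existence of solutions for semilinear elliptic equations with indefinite linear part, J. Differential Equations 96 (1992), 89--115.
\bibitem{AB} A. Ambrosetti and M. Badiale, Homoclinics: Poincar\'e--Melnikov type results via a variational approach, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 15 (1998), 233--252.
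\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, Real Algebraic Geometry, Springer, 1998.
\bibitem{Bo} J. Bourgain, Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity, Int. Math. Res. Not. (1998), 253--283.
\bibitem{BL} H. Brezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983), 486--490.
\bibitem{DP} T. Dohnal and D. Pelinovsky, Bifurcation of nonlinear bound states in the periodic Gross--Pitaevskii equation with $\mathcal{PT}$-symmetry, arXiv:1702.03469.
\bibitem{DPS} T. Dohnal, D. Pelinovsky and G. Schneider, Coupled-mode equations and gap solitons in a two-dimensional nonlinear elliptic problem with a separable periodic potential, J. Nonlinear Sci. 19 (2009), 95--131.
\bibitem{DR} T. Dohnal and G. Romani, Justification of the asymptotic coupled mode approximation of out-of-plane gap solitons in Maxwell equations, arXiv:2010.03473.
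\bibitem{DU} T. Dohnal and H. Uecker, Coupled mode equations and gap solitons for the 2D Gross--Pitaevskii equation with a non-separable periodic potential, Physica D 238 (2009), 860--879; erratum, 240 (2011), 357--362; arXiv:0810.4499.
\bibitem{vdD} L. van den Dries, Tame Topology and O-minimal Structures, Cambridge University Press, 1998.
\bibitem{Fe} C. Fefferman, A note on spherical summation multipliers, Israel J. Math. 15 (1973), 44--52.
\bibitem{FK} N. Filonov and I. Kachkovskiy, On the structure of band edges of 2-dimensional periodic elliptic operators, Acta Math. 221 (2018), 59--80.
\bibitem{HKS} H.-P. Heinz, T. K\"upper and C. A. Stuart, Existence and bifurcation of solutions for nonlinear perturbations of the periodic Schr\"odinger equation, J. Differential Equations 100 (1992), 341--354.
\bibitem{IW} B. Ilan and M. I. Weinstein, Band-edge solitons, nonlinear Schr\"odinger/Gross--Pitaevskii equations, and effective media, Multiscale Model. Simul. 8 (2010), 1055--1101.
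\bibitem{KW} F. Klopp and T. Wolff, Lifshitz tails for 2-dimensional random Schr\"odinger operators, J. Anal. Math. 88 (2002), 63--147.
\bibitem{LW} E. Lenzmann and T. Weth, Symmetry breaking for ground states of biharmonic NLS via Fourier extension estimates, arXiv:2110.10782.
\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.
\bibitem{Pa} A. Pankov, Periodic nonlinear Schr\"odinger equation with application to photonic crystals, Milan J. Math. 73 (2005), 259--287.
\bibitem{St} J. Struck et al., Quantum simulation of frustrated classical magnetism in triangular optical lattices, Science 333 (2011), 996--999.
\bibitem{SW} A. Szulkin and T. Weth, Ground state solutions for some indefinite variational problems, J. Funct. Anal. 257 (2009), 3802--3822.
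\end{thebibliography}
\end{document}
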